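\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Sx}{\mathrm{S}}
\DeclareMathOperator{\supp}{supp}

\title{Cup product with exact forms\\in bounded cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact negatively curved manifold $M$ whose boundary is convex or empty, integration over straight triangles turns an exact $2$-form $\xi$ into a class $[c_\xi]\in\HH_b^2(M)$. Marasco proved that the cup product of $[c_\xi]$ with any bounded class of positive degree is zero. We give a short proof of this theorem. By linearity one may assume that $\xi$ is supported in a ball, and then a single integral gives a bounded primitive of $c_\xi\cup\omega$ for an arbitrary bounded singular cocycle $\omega$ of positive degree. A variant of the argument shows that on closed orientable $3$-manifolds it is enough for $\xi$ to be closed.
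\end{abstract}

\section{Introduction}

Little is known about the bounded cohomology of free groups and surface groups above degree $3$. Cup products are the obvious candidates for non-trivial classes, but many of them turn out to vanish. For free groups, results of this kind are due to Bucher and Monod \cite{BM18}, Heuer \cite{Heu20}, and Amontova and Bucher \cite{AB22}.

This paper concerns their Riemannian counterpart. Let $M$ be a compact Riemannian manifold of negative sectional curvature whose boundary is convex or empty. If $\xi$ is a closed $2$-form on $M$, its integrals over straight triangles form a bounded cocycle $c_\xi$. We give a new proof of the following result of Marasco \cite{Mar23}:

\begin{thmA}
If $\xi\in\Omega^2(M)$ is exact, then for all $k\geq1$ and all $\alpha\in\HH_b^k(M)$,
$$[c_\xi]\cup\alpha=0\in\HH_b^{k+2}(M).$$
\end{thmA}

For closed orientable $M$ the class $[c_\xi]$ is non-zero as soon as $\xi\neq0$; see \cite{BG88} for surfaces and \cite{BFMSS} for higher dimensions. So the statement fails for $\alpha=1\in\HH^0_b(M)$, and the condition $k\geq1$, implicit in \cite{Mar23} and explicit in \cite{Mar22}, is necessary.

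The proof in \cite{Mar23} uses the isomorphism between bounded and continuous bounded cohomology \cite{Fri11} to represent $\alpha$ by a smooth function $f$ of the vertices, and bounds the derivative of $f$ uniformly. For $\xi=d\varphi$, it then corrects the unbounded primitive $c_\varphi\cup f$ by a coboundary. A combinatorial identity shows that the result is the integral of $d(f(-,x_2,\dots,x_{k+1})\,\varphi)$ over a straight triangle, which is then estimated.

Bucher and Frigerio \cite{BF26} recently found a more direct argument for forms of top degree. Their result includes the following, which gives the Main Theorem for closed surfaces:

\begin{thm}\label{thm:BF}
If $M$ is closed of dimension $n\geq2$ and $\psi\in\Omega^n(M)$, then $[c_\psi]\cup\alpha=0$ for every bounded class $\alpha$ of positive degree.
\end{thm}

They cut the lift of $\psi$ along the translates $\gamma F$ of a fundamental domain. They multiply the cocycle of each piece by a representative of $\alpha$ coned from the orbit point $\gamma o$, and prove that the sum over $\gamma\in\pi_1(M)$ is bounded. The pieces define cocycles because $\psi$ has top degree, and this step fails for $2$-forms when $n\geq3$.

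Our starting point is that an exact form splits, in any dimension, into \emph{closed} forms supported in small balls of $M$: one cuts its primitive. The lift of such a piece lives on disjoint copies of a ball, so it stays smooth and closed when we multiply it by an arbitrary constant on each copy. We can therefore put any bounded cocycle under the integral sign, however irregular it is. This gives a bounded primitive directly, with no change of representative, derivative estimate or correction term.

The idea of coning the cocycle from a point that follows the variable of integration is not new. It appears in \cite{AB22} and \cite{Mar23}, and the version closest to ours is that of \cite{BF26}: our integral \eqref{eq:beta}, expanded over the copies of the ball, is a sum of the kind used there. What we add is the reduction to a ball. It makes that idea work in every dimension, and it removes the need for a fundamental domain, discontinuous forms and a summability lemma.

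Section 2 fixes notation and Section 3 contains the whole proof. In Section 4, which is not needed for the Main Theorem, we extend Theorem \ref{thm:BF} to closed forms of degree $n-1\geq 2$ on orientable manifolds.

\section{Preliminaries}

\subsection{Bounded cohomology and differential forms}

For a space $X$, we write $\Sx_q(X)$ for the set of singular $q$-simplices and $\partial_is$ for the $i$-th face of $s$. The bounded functions $\Sx_q(X)\to\R$, extended linearly to chains, form the complex $(\CC_b^\bullet(X),\delta)$, whose cohomology is $\HH_b^\bullet(X)$. If $e_0,e_1,\dots$ are the vertices of the standard simplex, the cup product of cochains of degrees $q$ and $k$ is
$$(c\cup\omega)(s)=c(s|_{[e_0,\dots,e_q]})\cdot\omega(s|_{[e_q,\dots,e_{q+k}]}).$$
We write $\|\cdot\|_\infty$ for the supremum norm of a cochain on simplices, and also for that of a differential form on orthonormal frames.

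Let $M$ be as in the introduction; we may take it to be connected. Let $p\colon\tM\to M$ be its universal covering, with deck group $\Gamma$. We identify cochains and forms on $M$ with their pull-backs, that is, with $\Gamma$-invariant cochains and forms on $\tM$. Invariant forms have finite norm because $M$ is compact.

\subsection{Negatively curved manifolds and straight simplices}

Any two points of $\tM$ are joined by a unique geodesic, which depends continuously on them. So for $y\in\tM$ and $t\in\Sx_q(\tM)$ we can form the geodesic cone $y*t\in\Sx_{q+1}(\tM)$, with $0$-th vertex $y$ and $0$-th face $t$. It satisfies $\gamma(y*t)=\gamma y*\gamma t$ for $\gamma\in\Gamma$, and $\partial(y*t)=t-y*\partial t$ if $q\geq1$. In particular, for a cocycle $\omega$ of degree $k\geq1$,
\begin{equation}\label{eq:cone}
\omega(y*\partial u)=\omega(u)\qquad\text{for all }y\in\tM,\ u\in\Sx_k(\tM).
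\end{equation}

Iterated geodesic coning also produces the straight simplices $[x_0,\dots,x_q]$, whose construction commutes with $\Gamma$ and with taking faces \cite[Section 8.4]{Fri17}. For a $q$-form $\psi$ and a simplex $s\in\Sx_q(\tM)$ with vertices $x_i=s(e_i)$, one sets
$$c_\psi(s)=\int_{[x_0,\dots,x_q]}\psi.$$
If $\psi$ is a closed form on $M$ and $q\geq2$, then $c_\psi$ is a bounded cocycle. This rests on two standard facts, and we will use no other geometric input:
\begin{itemize}
\item[(a)] By Stokes' Theorem, a closed $q$-form on $\tM$ has integral zero over $\partial[x_0,\dots,x_{q+1}]$.
\item[(b)] For $q\geq2$, the volumes of straight $q$-simplices are bounded by a constant $V_q$ \cite{IY82}. Hence $\big|\int_{[x_0,\dots,x_q]}\psi\big|\leq V_q\|\psi\|_\infty$ for every $q$-form $\psi$ on $\tM$.
\end{itemize}

\section{Proof of the Main Theorem}

Write $\xi=d\varphi$, and let $\omega\in\CC_b^k(\tM)^\Gamma$ be any cocycle representing $\alpha$. Take a smooth partition of unity $(\rho_i)$ subordinate to a finite cover of $M$ by open coordinate balls (half-balls at the boundary). Then $\xi=\sum_i d(\rho_i\varphi)$, so by linearity we may assume that $\xi$ is a closed form supported in one such ball $U$.

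Fix a point of $U$, and let $r\colon p^{-1}(U)\to\tM$ collapse each sheet over $U$ to the lift of that point which it contains. The map $r$ is locally constant and $\Gamma$-equivariant. For a $(k-1)$-chain $t$ in $\tM$, define a $2$-form $\xi^t$ on $\tM$ by
$$(\xi^t)_y=\omega(r(y)*t)\cdot\xi_y\quad\text{for }y\in p^{-1}(U),\qquad (\xi^t)_y=0\quad\text{otherwise}.$$
On each sheet $\xi^t$ is a constant multiple of $\xi$, and it vanishes off the closed set $\supp\xi\subset p^{-1}(U)$. Thus it is smooth and closed. Moreover $\xi^t$ is linear in $t$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:key}
\xi^{\partial u}=\omega(u)\,\xi\qquad\text{for all }u\in\Sx_k(\tM).
\end{equation}

For $s\in\Sx_{k+1}(\tM)$ with vertices $x_i$, set
\begin{equation}\label{eq:beta}
\beta(s)=\int_{[x_0,x_1,x_2]}\xi^{t},\qquad\text{where }t=s|_{[e_2,\dots,e_{k+1}]}.
\end{equation}
The cochain $\beta$ is $\Gamma$-invariant, because $\xi$ and $\omega$ are invariant and $r$ is equivariant. By (b) it is bounded, with $\|\beta\|_\infty\leq V_2\|\omega\|_\infty\|\xi\|_\infty$.

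To compute $\delta\beta$, let $s\in\Sx_{k+2}(\tM)$ have vertices $x_i$, and put $u=s|_{[e_2,\dots,e_{k+2}]}$. Separating the first three faces of $s$ from the others, we get
$$
\delta\beta(s)=\sum_{i=0}^{2}(-1)^i\int_{\partial_i[x_0,x_1,x_2,x_3]}\xi^{\partial_0u}
+\sum_{j=1}^{k}(-1)^j\int_{[x_0,x_1,x_2]}\xi^{\partial_ju}.
$$
The missing terms $i=3$ and $j=0$ cancel each other, so we may include them:
\begin{equation}\label{eq:delta}
\delta\beta(s)=\int_{\partial[x_0,x_1,x_2,x_3]}\xi^{\partial_0u}+\int_{[x_0,x_1,x_2]}\xi^{\partial u}.
\end{equation}
The first integral is zero by (a). By \eqref{eq:key}, the second is $\omega(u)\int_{[x_0,x_1,x_2]}\xi=(c_\xi\cup\omega)(s)$. Hence $c_\xi\cup\omega=\delta\beta$ with $\beta\in\CC_b^{k+1}(\tM)^\Gamma$, and $[c_\xi]\cup\alpha=0$.\qed

\section{Non-exact forms}

Exactness served only to make the support of $\xi$ small, and a weaker kind of smallness is enough.

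\begin{prop}\label{prop:am}
Let $U\subset M$ be a connected open set such that $\pi_1(U)$ has amenable image in $\pi_1(M)$. If $\psi$ is a closed $q$-form supported in $U$, with $q\geq2$, then $[c_\psi]\cup\alpha=0$ for all $k\geq1$ and $\alpha\in\HH_b^k(M)$.
\end{prop}

\begin{proof}
Let $\omega$ represent $\alpha$. Fix a component $W$ of $p^{-1}(U)$ and a point $z\in W$. The stabilizer $A<\Gamma$ of $W$ is isomorphic to the image of $\pi_1(U)$, so it has a left-invariant mean $m$. For a $(k-1)$-chain $t$, let $\psi^t$ be zero outside $p^{-1}(U)$, and set
$$\psi^t=m\big(a\mapsto\omega((\gamma az)*t)\big)\cdot\psi\qquad\text{on }\gamma W.$$
By left invariance the coefficient depends only on the component $\gamma W$ and on $t$. As before, $\psi^t$ is smooth, closed and linear in $t$. It satisfies $g^*\psi^{gt}=\psi^t$ for $g\in\Gamma$, and $\|\psi^t\|_\infty\leq\|\omega\|_\infty\|\psi\|_\infty$ when $t$ is a simplex. Therefore
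$$\beta(s)=\int_{[x_0,\dots,x_q]}\psi^t,\qquad t=s|_{[e_q,\dots,e_{q+k-1}]},$$
is a bounded invariant $(q+k-1)$-cochain. For $s\in\Sx_{q+k}(\tM)$ and $u=s|_{[e_q,\dots,e_{q+k}]}$ we have $\psi^{\partial u}=\omega(u)\psi$ by \eqref{eq:cone}. Grouping the faces of $s$ as in \eqref{eq:delta}, we conclude that
\[
\delta\beta(s)=\int_{\partial[x_0,\dots,x_{q+1}]}\psi^{\partial_0u}+(-1)^q\int_{[x_0,\dots,x_q]}\psi^{\partial u}=(-1)^q(c_\psi\cup\omega)(s).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:codim}
Let $M$ be closed and orientable, of dimension $n\geq3$. If $\psi\in\Omega^{n-1}(M)$ is closed, then $[c_\psi]\cup\alpha=0$ for all $k\geq1$ and $\alpha\in\HH_b^k(M)$.
\end{cor}

\begin{proof}
The space $\HH_1(M;\R)$ is spanned by smoothly embedded circles. The Poincar\'e dual of such a circle is represented by a closed $(n-1)$-form supported in a tubular neighbourhood \cite[Section 6]{BT82}, and this neighbourhood has fundamental group $\mathbb{Z}$. So $\psi$ is a linear combination of such forms plus an exact form. As in Section 3, the exact form is a finite sum of closed forms supported in balls. Proposition \ref{prop:am} applies to every summand.
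\end{proof}

By Theorem \ref{thm:BF} and Corollary \ref{cor:codim}, on closed orientable manifolds of dimension $2$ or $3$ the Main Theorem holds for all closed $2$-forms. This is false in dimension $4$. Indeed, if $\kappa$ is the K\"ahler form of a closed complex hyperbolic surface, then the image of $[c_\kappa]\cup[c_\kappa]$ in ordinary cohomology is the class of $\kappa\wedge\kappa$, which is non-zero.

\end{document}
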